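\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Tachyonic Quintessential Inflation from Dissipative Freeze-Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one Born--Infeld tachyon, with an unmodified string-motivated potential, can provide inflation, reheating and dark energy if its dissipation rate $\Gamma$ grows as the universe dilutes. An exact inequality shows that growth is necessary for every log-concave potential, which excludes the original scenario of tachyonic quintessential inflation. For rates growing as $H^{-2}$ or faster we prove, without slow-roll approximations, that inflation is followed by the hot big bang and by a second accelerated era. The dark energy is an exponentially small relic. Its exponent is given by an equal-area rule, with explicit error bounds. With the potential of a D3-brane near NS5-branes, a three-parameter model gives $n_s\simeq0.965$--$0.972$, $r\simeq0.001$--$0.015$ and the observed dark energy density, with no mass scale below $10^{11}$~GeV.
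\end{abstract}

\maketitle

\section{Introduction}

A field responsible for both accelerated eras has to bridge more than a hundred orders of magnitude in energy density, and it has to leave the hot big bang between them undisturbed. Quintessential inflation \cite{PV} does this with a runaway potential. In its $\alpha$-attractor versions \cite{alpha} the field comes to rest on an exponentially low tail, which must be flat enough for Hubble friction to hold it today.

The tachyon is an attractive candidate because string theory suggests its potential \cite{Sen}, but it faces two obstacles. Its pressure is never positive, so radiation cannot overtake it without a transfer of energy \cite{KL}. Moreover, an uncoupled tachyon sustains acceleration only if its potential falls no faster than $\phi^{-2}$ \cite{CGST}, whereas the string potentials fall as $e^{-\phi/\phi_0}$ or faster. C\'ardenas \cite{Car} proposed that a friction $\Gamma$ acting during reheating removes both obstacles. Friction of this kind has also been used for warm tachyon inflation and for reheating alone \cite{HCC,JCS}. For a brane moving near a ring of NS5-branes, Ref.~\cite{PST} found that one field cannot explain both eras, and Ref.~\cite{GNW} combined them with fine tuning.

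For canonical fields, dissipation can reheat quintessential inflation \cite{warm} and can sustain dark energy on a steep potential \cite{wde}. The closest earlier work is that of Lima and Ramos \cite{LR}, from which I take the idea of a friction that grows as the density falls. Their model has three dissipative terms, one of which contains a mass of order $10^{-16}$~eV. It was solved numerically, and its late-time fixed points were studied in Ref.~\cite{Das}. A field that stalls as the curvature decreases also appears in Ref.~\cite{MR}.

In this paper I first show that the scenario of Ref.~\cite{Car} cannot work as proposed. I then construct one that does, with the same action and the same number of parameters. Its simplest version has
\begin{equation}
\Gamma=\frac{1}{B^{2}\phi_0^{3}H^{2}},\qquad B\ge150 .
\label{simple}
\end{equation}
After inflation the tachyon runs at nearly its limiting speed until the friction catches it, a few hundred units of $\phi_0$ down the potential. Its energy goes into radiation, and what is left acts as a vacuum energy $\rho_\Lambda$. Writing $L_\Lambda=\ln[3M_p^2/(\phi_0^2\rho_\Lambda)]$, I prove that
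\begin{equation}
-5\ln B\le L_\Lambda-\frac{2B}{\sqrt3}\le\frac{(3B^2)^{1/3}}{3}+20 .
\label{headline}
\end{equation}
The observed density is obtained for some $B$ between $185$ and $250$. Neither a flat tail nor a small mass is needed, and the whole background history is controlled analytically.

Section II treats inflation. Section III contains the necessary condition on $\Gamma$ and the proof of reheating. The main result, which covers a class of dissipation laws, is in Section IV. I close with a summary that states the limits of the model.

\section{Inflation with a dissipative tachyon}

Take the Lagrangian $-V(\phi)\sqrt{1-(\partial\phi)^2}$, with $V$ smooth and positive, minimally coupled to gravity in a flat expanding FRW universe. Write $\Pi=\dot\phi=\tanh\theta$, so that $\rho_\phi=V\cosh\theta$ and $p_\phi=(\Pi^2-1)\rho_\phi$. All other matter is a fluid with density $\rho_m\ge0$ and pressure $w\rho_m$. Here $w$ may be any locally Lipschitz function of the state with $0\le w\le1/3$, which allows the usual passage from radiation to dust. With the coupling of Ref.~\cite{Car} the equations are
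\begin{align}
&3M_p^2H^2=\rho\equiv\rho_\phi+\rho_m ,\\
&\dot\theta=\mu-(3H+\Gamma)\Pi,\qquad \mu\equiv-V'/V,\label{theta}\\
&\dot\rho_m+3(1+w)H\rho_m=\Gamma\Pi^2\rho_\phi ,
\end{align}
where $\Gamma\ge0$ and $M_p$ is the reduced Planck mass. They imply
\begin{equation}
\frac{d\ln V}{dt}=-\mu\Pi,\qquad
\frac{d\ln\rho_\phi}{dt}=-(3H+\Gamma)\Pi^2 .
\label{logs}
\end{equation}

I assume throughout that $V$ is decreasing and log-concave, in the sense that $\mu$ is positive and nondecreasing in $\phi$. The main examples are
\begin{equation}
\phi_0\,\mu=(1-v^2)^{b},\qquad v=V/V_0 .
\label{family}
\end{equation}
The case $b=0$ is the exponential potential, and $b=1/2$ is $V_0/\cosh(\phi/\phi_0)$. The case $b=3/2$ is Kutasov's geometric tachyon \cite{Kut}, a D3-brane at a distance $R$ from coincident NS5-branes, for which
\begin{equation}
V=\frac{V_0}{\sqrt{1+\phi_0^2/R^2}},\qquad
\frac{d\phi}{dR}=-\sqrt{1+\frac{\phi_0^2}{R^2}} .
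\label{kut}
\end{equation}
As in Ref.~\cite{FT}, let $X_0=V_0\phi_0^2/M_p^2$.

Define $\Omega=\rho_\phi/\rho$, $y=V/\rho$ and $N=\ln a$. The expansion accelerates when $\epsilon<1$, where
\begin{equation}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac32\left[\Pi^2\Omega+(1+w)(1-\Omega)\right].
\label{eps}
\end{equation}
Setting $w=0$ gives $\epsilon\ge\frac32(1-y/\cosh\theta)$, and setting $w=1/3$ gives $\epsilon\le2-\frac y2(\cosh\theta+3/\cosh\theta)$. Since $y\le1/\cosh\theta$, we obtain
\begin{equation}
\tfrac32\max(\Pi^2,1-y)\le\epsilon\le2-\sqrt3\,y .
\label{eb}
\end{equation}
In particular $y>1/\sqrt3$ guarantees acceleration, and
\begin{equation}
\frac{d\ln y}{dN}=2\epsilon-\frac{\mu\Pi}{H}\ge3(1-y)-\frac{\mu\Pi}{H}.
\label{ydot}
\end{equation}

I call initial data \emph{inflationary} if
\begin{equation}
y\ge\frac23,\qquad 0\le\Pi\le\frac{\mu}{3H+\Gamma}.
\label{init}
\end{equation}
A dominant field released from rest is an example. By (\ref{theta}), $\Pi$ stays nonnegative, so $\mu$ never decreases in time.

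Let inflation end at $t_e$, the first time at which $\epsilon=1$, and let $\Gamma_-$ be the infimum of $\Gamma$ up to then. The ratio $\mu/(3H+\Gamma_-)$ is nondecreasing, and $\Pi$ decreases whenever it exceeds this ratio. Hence $\Pi\le\mu/(3H+\Gamma_-)$ up to $t_e$, and
\[
\frac{\mu\Pi}{H}\le\frac{\mu_e^2}{H_e(3H_e+\Gamma_-)} .
\]
If the right side were smaller than $3-\sqrt3$, Eq.~(\ref{ydot}) would keep $y$ above $1/\sqrt3$, and inflation could not end at $t_e$. Therefore
\begin{equation}
\mu_e^2\ge(3-\sqrt3)\,H_e(3H_e+\Gamma_-).
\label{exit}
\end{equation}
The same bound on $\Pi$ shows that the number of e-folds is at least $\int V\,d\phi/(M_p^2\mu)$. For the potentials (\ref{family}) this is as large as we wish if the field starts high enough.

When $\Gamma\ll H$, the first-order slow-roll spectra are \cite{SV}
\begin{gather*}
A_s=\frac{H^2}{8\pi^2M_p^2\epsilon},\qquad r=16\epsilon,\\
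n_s=1-2\epsilon-\frac{d\ln\epsilon}{dN},
\end{gather*}
with $\epsilon\simeq\mu^2/6H^2$. Let $N_*$ be the number of e-folds remaining at horizon crossing. The exponential potential gives $r\simeq8/N_*$, which is excluded. The potential (\ref{kut}), whose inflationary phase was studied in Ref.~\cite{PSTW}, gives
\begin{gather}
\epsilon=\frac{(1-v^2)^3}{2X_0v},\qquad
n_s=1-4\epsilon-\frac{12\epsilon v^2}{1-v^2},\\
N_*=X_0\left[I(v_*)-I(v_e)\right],\\
I(v)=\frac{v}{4(1-v^2)^2}+\frac{3v}{8(1-v^2)}+\frac38\,{\rm artanh}\,v ,\nonumber
\end{gather}
where $\epsilon(v_e)=1$. Table~\ref{tab} evaluates these formulas. All rows are compatible with the CMB constraints $n_s=0.9682\pm0.0032$ and $r<0.034$. The last three also agree with the value $n_s=0.9728\pm0.0029$ obtained when DESI data are added \cite{Bal}.

\begin{table}[h]
\caption{Slow-roll values for the potential (\ref{kut}), with $N_*=55$ and $A_s=2.1\times10^{-9}$.}
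\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$X_0$&$1-v_*^2$&$n_s$&$r$&$\phi_0^{-1}$ (GeV)\\ \hline
12&0.269&0.965&0.015&$1.7\times10^{13}$\\
3&0.125&0.970&0.0055&$1.9\times10^{13}$\\
3/4&0.060&0.971&0.0024&$2.5\times10^{13}$\\
3/16&0.030&0.972&0.0011&$3.3\times10^{13}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Reheating and freeze-out}

\subsection{The dissipation rate must grow}

Integrate (\ref{theta}) over an interval $[t_a,t_b]$ of length $\Delta t$, spanning $\Delta N$ e-folds, on which $\Gamma$ has mean value $\bar\Gamma$. Applying the Cauchy--Schwarz inequality to $\int(3H+\Gamma)\Pi\,dt$ and using (\ref{logs}) gives
\begin{equation}
\Big(\int\!\mu\,dt-\Delta\theta\Big)^2\le(3\Delta N+\bar\Gamma\Delta t)\ln\frac{\rho_\phi(t_a)}{\rho_\phi(t_b)} .
\label{CS}
\end{equation}
This holds for any potential, with equality when $\Pi$ is constant. The argument is of the same kind as the dissipation bounds of finite-time thermodynamics \cite{SB}.

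Suppose that the interval comes after $t_e$ and that the expansion accelerates on it. By (\ref{eb}), $\Pi^2\le2/3$ and $y\ge1/3$ there. Thus $0\le\theta<1.15$, and the logarithm in (\ref{CS}) is at most $2\Delta N+\ln3$. Since $\mu\ge\mu_e$, we find for $\mu_e\Delta t>1.15$
\[
3\Delta N+\bar\Gamma\Delta t\ge\frac{(\mu_e\Delta t-1.15)^2}{2\Delta N+\ln3}.
\]
Now use (\ref{exit}) and $(3-\sqrt3)/(1+\ln3)>0.604$.

\medskip\noindent\textbf{Result 1.} \emph{Take any decreasing log-concave potential, any $\Gamma(t)\ge0$ and inflationary initial data. If inflation ends, and the expansion accelerates on a later interval with $\Delta N\le1/2$ and $H_e\Delta t\ge10^3$, then on that interval}
\begin{equation}
\bar\Gamma\ge0.6\,H_e\Delta t\,(3H_e+\Gamma_-).
\label{nogo}
\end{equation}

Our universe has accelerated for longer than $\Delta t=0.1/H_0$, and nucleosynthesis requires $H_e>10^{17}H_0$. The recent rate must therefore exceed $6\times10^{15}(3H_e+\Gamma_-)$. This excludes a constant rate, a decreasing rate, and a rate that is switched off after reheating as in Ref.~\cite{Car}. That paper obtains its second acceleration by taking $\phi_0\sim H_0^{-1}$. By (\ref{exit}), the first one could then not have ended before $H$ fell to about its present value.

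\subsection{A growing rate gives a radiation era}

From here on I use units with $\phi_0=1$ and write $\ell=1/H$, so that $\dot\ell=\epsilon\in[0,2]$. The model is defined by four assumptions.

(a) The log-concave potential satisfies $1-\frac32v^2\le\mu\le1$, with $X_0\ge3/16$. All three examples in (\ref{family}) have this form.

(b) The rate is $\Gamma=G(\ell/B)$ with $B\ge150$. The function $G$ is positive and locally Lipschitz, $G(1)=1$, and $G(\sigma)/\sigma^2$ is nondecreasing.

(c) The fluid is radiation, $w=1/3$, while $\ell\le B^2$.

(d) The initial data are inflationary, with $\ell\le12$.

Assumption (b) says that $\Gamma$ is a function of the total density and that $\Gamma\rho$ does not decrease with time. The law (\ref{simple}) is $G=\sigma^2$. For it the energy transfer is a constant times $\Omega\dot\phi^2$, which reduces to the constant drag of Ref.~\cite{HCC} whenever the tachyon dominates.

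The solutions exist for all time, because $\dot\phi<1$, $\dot\theta\le1$ and $\dot\ell\le2$. Also $\ell\to\infty$. Otherwise $3H+\Gamma$ would be bounded, Eq.~(\ref{theta}) would eventually keep $\Pi$ away from zero, and $\dot\ell\ge\frac32\Pi^2$ would give a contradiction. Set $t=0$ when $\ell=12$, and measure the fall of the potential by
\begin{equation}
L=\ln\frac{3M_p^2}{V}=\ln\frac{\ell^2}{y},\qquad \dot L=\mu\Pi .
\end{equation}

\emph{The state at $t=0$.} Before this time $\Gamma\le\ell^2/B^2$, so (\ref{theta}), (\ref{logs}) and (\ref{eb}) give
\begin{align*}
\frac{d(\theta-\Pi)}{dt}&=\Pi^2\dot\theta\le\frac23\dot\ell,\\
\frac{d\ln\Omega}{dt}&=H(2\epsilon-3\Pi^2)-\Gamma\Pi^2\ge-\frac{2\ell^2\dot\ell}{3B^2}.
\end{align*}
Initially $\Omega\ge2/3$ and $\cosh\theta\le3/2$, whence $\theta-\Pi<0.22$. Integration gives $\ln\Omega(0)>-0.43$ and
\begin{equation}
\theta(0)<9.22,\qquad 4.9<L(0)<14 .
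\label{zero}
\end{equation}
Furthermore $\rho(0)\le V_0/9$, so (a) implies $1-\mu\le y/54$ for $t\ge0$.

\emph{The potential energy becomes negligible.} Let
\[
s(t)=(12+2t)/B .
\]
Then $\ell\le Bs$ and $\Gamma\le G(s)$. For $s\le1$ we have $\dot\theta\ge\frac{53}{54}-\frac14-s^2$. This exceeds $1/2$ for $s\le0.4$, a range that includes $t\le24$. It remains positive up to $s=0.8$, that is, up to $t_1=0.4B-6$. Thus $\theta\ge\min(t/2,12)$ and $\mu\Pi\ge0.98\tanh(t/2)$ on $[0,t_1]$. Integrating, and recalling that $V$ never increases,
\begin{equation}
y\le4\,(\ell/12)^2\,e^{-0.98\min(t,t_1)} .
\label{ysmall}
\end{equation}
Now $\ell/12\le1+t/6$ and $4\int_0^\infty(1+t/6)^2e^{-0.98t}dt<5.8$. For $B\ge150$ the interval $[t_1,B^2]$ adds less than $10^{-10}$ to the integral of $y$. Hence
\begin{equation}
\int_0^{B^2}y\,dt\le6,\qquad \int_0^{B^2}(1-\mu)\,dt\le\frac19 .
\label{yint}
\end{equation}
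With $\dot\ell\ge\frac32(1-y)$ and $H\le1/12$, it follows for $t\le B^2$ that
\begin{equation}
\ell\ge3+\frac{3t}2,\qquad \int_0^t3H\,dt\le2\ln\frac{\ell}{12}+\frac32 .
\label{ell}
\end{equation}
In particular $\ell$ reaches $B^2$ at a time $t_f$ with $B^2/2-6\le t_f<B^2$.

\emph{The remaining energy becomes radiation.} By (\ref{logs}), $\Gamma\rho\,\Omega\Pi^2\le-\dot\rho_\phi$. Since $\Gamma\rho$ is nondecreasing, the integral of $\Omega\Pi^2$ over the times with $\ell\ge B\sigma$ is at most $1/G(\sigma)$, for any $\sigma>0$. By (\ref{ell}), the earlier part of $[0,t_f]$ lasts at most $2B\sigma/3$. Therefore
\begin{equation}
\int_0^{t_f}\Omega\Pi^2dt\le D\equiv\min_{\sigma>0}\left[\frac{2B\sigma}{3}+\frac1{G(\sigma)}\right].
\label{D}
\end{equation}
For any fixed $G$, $D/B\to0$ as $B\to\infty$. For $G=\sigma^2$, $D=(3B^2)^{1/3}$. When $w=1/3$, Eq.~(\ref{eps}) gives
\[
2-\dot\ell=\tfrac12\Omega\Pi^2+2\Omega(1-\Pi^2)\le\tfrac12\Omega\Pi^2+2y .
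\]
Integrating with (\ref{yint}) and (\ref{D}), we obtain
\begin{equation}
2t-D/2\le\ell\le2t+12\qquad(0\le t\le t_f).
\label{rad}
\end{equation}
This is the expansion law of a radiation era, up to a bounded delay.

\emph{The field freezes.} Let $u=2B^2/\ell^2$. For $t\ge B$, Eq.~(\ref{ell}) gives $u<1$, and (b) gives $\Gamma\ge2/u$. Whenever $\theta\ge u$ we then have
\[
\dot\theta\le1-\frac{2\tanh u}{u}\le1-2\tanh1<-\frac12,
\]
whereas $\dot u\ge-4/\ell>-1/2$. So $\theta$ falls to $u$ and cannot cross it again. Since $\theta(B)<B+10$, this happens before $t=3B+20<t_f$. Evaluating (\ref{ysmall}) at $t_f$ completes the proof of the following statement.

\medskip\noindent\textbf{Result 2.} \emph{Under (a)--(d), inflation ends and is followed by the radiation era (\ref{rad}). At $t_f$ the tachyon fraction is $\Omega<10^{-15}$, and for all $t\ge t_f$}
\begin{equation}
0\le\Pi\le2B^2/\ell^2 .
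\label{frozen}
\end{equation}

\section{The frozen tachyon as dark energy}

The dark energy density is determined by how far the field travels before it freezes. For large $B$ one expects two stages. At first $\Pi\simeq1$, and the rapidity obeys $\dot\theta\simeq1-\Gamma$. It grows while $\Gamma<1$, and returns to zero when $\ell/B$ reaches the positive root $\sigma_1$ of the equal-area condition
\begin{equation}
\Phi(\sigma_1)=0,\qquad \Phi(\sigma)\equiv\int_0^\sigma[1-G(\sigma')]\,d\sigma' .
\label{area}
\end{equation}
Afterwards the field creeps with $\Pi\simeq1/\Gamma$. With $\ell\simeq2t$ the total distance should be $CB$, where
\begin{equation}
C=\frac{\sigma_1+J}{2},\qquad J=\int_{\sigma_1}^\infty\frac{d\sigma}{G(\sigma)} .
\label{C}
\end{equation}
I now prove this, with error bounds.

\subsection{The relic density}

We need some consequences of (b). The function $\Phi$ is strictly concave. Since $G\le\sigma^2$ below $\sigma=1$ and $G\ge\sigma^2$ above it, $1<\sigma_1<2$. Write $G_1=G(\sigma_1)$. For $z\le1$ we have $G(z\sigma)\le z^2G(\sigma)$. Together with (\ref{area}), this gives $\sigma_1\le G_1\sigma_1/3$ and $\int_0^{z\sigma_1}G\,d\sigma\le z^3\sigma_1$. Hence
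\begin{equation}
\begin{gathered}
G_1\ge3,\qquad J\le\sigma_1/G_1\le2/3,\\
\Phi(z\sigma_1)\ge z(1+z)(\sigma_1-z\sigma_1).
\end{gathered}
\label{Gfacts}
\end{equation}

\emph{Lower bound.} While $s(t)\le\sigma_1$, integrate $\dot\theta\ge\mu-3H-G(s)$ using (\ref{yint}), (\ref{ell}) and $\ell<2B$:
\begin{align*}
\theta&\ge\frac B2\Phi(s)-6-\frac19-2\ln\frac B6-\frac32\\
&\ge\frac B2\Phi(s)-3\ln B .
\end{align*}
Put $\delta=8\ln B/B<0.268$ and $\sigma_2=\sigma_1-\delta$. By (\ref{Gfacts}), $\Phi(\sigma_2)\ge\delta$. Also $\Phi(0.4)>0.37>\delta$. Concavity then gives $\theta\ge\ln B$, and so $1-\Pi\le2/B^2$, for $0.4\le s\le\sigma_2$. For $s\le0.4$ we already know that $\theta\ge t/2$, and $\int_0^\infty[1-\tanh(t/2)]\,dt=2\ln2$. The value $s=\sigma_2$ is reached at
\[
t_2=\tfrac12B\sigma_1-4\ln B-6>0.32B .
\]
Since $1-\mu\Pi\le(1-\mu)+(1-\Pi)$, these estimates and (\ref{yint}) give
\begin{equation}
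L(t_2)-L(0)\ge t_2-1.6 .
\label{flight}
\end{equation}

For $t\ge t_2$, the monotonicity of $\mu$ and (\ref{yint}) give $\mu\ge1-1/(9t_2)\ge1-0.35/B$. Equation (\ref{ell}) gives $3H\le2/t_2$. With $\hat G=\max[G(s),G_1]\ge3$, it follows that $3H+\Gamma\le(1+2.1/B)\hat G$. Thus $\Pi$ increases whenever it lies below
\[
\frac{1-0.35/B}{(1+2.1/B)\,\hat G}.
\]
This quantity is nonincreasing and $\Pi$ exceeds it at $t_2$, so $\Pi$ never falls below it. Therefore $\mu\Pi\ge(1-3/B)/\hat G$. Now $s(t_f)\ge B$ and $\int_B^\infty d\sigma/G\le1/B$, so
\[
L(t_f)-L(t_2)\ge\frac{B-3}{2}\Big(J-\frac1B\Big)\ge\frac{BJ}{2}-\frac32 .
\]
Adding (\ref{zero}) and (\ref{flight}), and using $\ln B>5$,
\begin{equation}
L(t_f)\ge CB-4\ln B-4.2\ge CB-5\ln B .
\label{lower}
\end{equation}

\emph{Upper bound.} Let $p=1/\max(\Gamma,G_1)$. It is nonincreasing in time, with $p\le1/3$ and $p\Gamma\le1$. Equation (\ref{theta}) gives $\Gamma\Pi\le1-\dot\theta$, so
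\[
\dot L\le\Pi=(1-p\Gamma)\Pi+p\Gamma\Pi\le W(\ell/B)-p\dot\theta ,
\]
where
\[
W(\sigma)=\begin{cases}1+[1-G(\sigma)]/G_1,&\sigma\le\sigma_1,\\ 1/G(\sigma),&\sigma\ge\sigma_1 .\end{cases}
\]
Since $\theta\ge0$ and $\dot p\le0$, integration by parts gives $-\int_0^{t_f} p\dot\theta\,dt\le\theta(0)/3<3.1$. The function $W$ is nonincreasing and at most $4/3$, and by (\ref{area}) its integral is $2C$. Use $W\le4/3$ for $t\le D/4$, and the lower bound in (\ref{rad}) afterwards. This gives $\int_0^{t_f}W\,dt\le D/3+CB$. With (\ref{zero}),
\begin{equation}
L(t_f)\le CB+D/3+17.1 .
\label{upper}
\end{equation}

\emph{The second acceleration.} After $t_f$, as long as $y\le1/2$, Eq.~(\ref{eb}) gives $\dot\ell\ge3/4$. Then (\ref{frozen}) gives $dL/d\ell\le8B^2/3\ell^2$. So $L$ stays bounded while $\ell$ grows, and $y=\ell^2e^{-L}$ must reach $1/2$. Call the first such time $t_\Lambda$, and define $\rho_\Lambda=V(t_\Lambda)$ and $L_\Lambda=L(t_\Lambda)$. For $t_f\le t\le t_\Lambda$,
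\begin{equation}
0\le\ln\frac{V(t)}{\rho_\Lambda}\le\frac{8B^2}{3\ell(t)}\le\frac83 .
\label{const}
\end{equation}
For $t\ge t_\Lambda$ we have $\ell^2\ge e^{L_\Lambda}/2$. Since $C>1/2$, Eqs.~(\ref{frozen}) and (\ref{lower}) give
\begin{equation}
\frac{dL}{dN}=\frac{\mu\Pi}{H}\le\frac{2B^2}{\ell}\le2\sqrt2\,B^{9/2}e^{-B/4}<10^{-6}.
\label{late}
\end{equation}
By (\ref{ydot}), $y$ then rises through $1/\sqrt3$ and never returns below it. Finally $2B^2/\ell\to0$, and $N\to\infty$ because $\ell\le12+2t$. So (\ref{ydot}) forces $y\to1$, and (\ref{eps}) gives $\epsilon\to0$. We have proved the main result.

\medskip\noindent\textbf{Result 3.} \emph{Under (a)--(d), every solution passes from inflation to a radiation era, then through a fluid-dominated era in which $V$ obeys (\ref{const}), and finally to permanent acceleration with $\epsilon\to0$. The relic density $\rho_\Lambda=3M_p^2\phi_0^{-2}e^{-L_\Lambda}$ satisfies}
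\begin{equation}
CB-5\ln B\le L_\Lambda\le CB+\frac D3+20,
\label{main}
\end{equation}
\emph{with $C$ and $D$ given by (\ref{C}) and (\ref{D}). In particular $L_\Lambda/B\to C$ as $B\to\infty$ for fixed $G$, uniformly in the potential, the initial data and the equation of state.}
\medskip

For $G=\sigma^2$ we have $\sigma_1=\sqrt3$, $J=1/\sqrt3$ and $C=2/\sqrt3$, which gives (\ref{headline}).

For power laws $G=\sigma^q$, the threshold for permanent acceleration is $q=1$. If $1<q<2$, the argument leading to (\ref{frozen}) works at late times with $u=2(B/\ell)^q$. Then $\Pi/H\to0$, and again $y\to1$. Conversely, suppose that a second acceleration is permanent and $H\to0$. Applying (\ref{nogo}) to successive half e-folds, each of length $\Delta t\sim1/H$, shows that $H\Gamma$ cannot tend to zero. This excludes $q<1$. It also shows that capping $\Gamma$ above its present value, which leaves the past unchanged, makes the present acceleration transient, as envisaged in Ref.~\cite{Car}.

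\subsection{The observed universe}

Restore $\phi_0$, and take the potential (\ref{kut}) with the rate (\ref{simple}). The parameters are $V_0$, $\phi_0$ and $B$. The first two are fixed by a row of Table~\ref{tab}. Observations give $(\rho_\Lambda/3M_p^2)^{1/2}\simeq1.2\times10^{-42}$~GeV, so every row requires $253<L_\Lambda<256$.

By (\ref{headline}), $L_\Lambda<250$ at $B=185$ and $L_\Lambda>261$ at $B=250$. Fix initial data and an equation of state that satisfy (c) and (d) over this range. Solutions depend continuously on $B$, and $y$ crosses $1/2$ with positive derivative, by (\ref{ydot}) and (\ref{late}). Hence $L_\Lambda$ is continuous in $B$, and \emph{the observed dark energy density is attained for some $B$ between $185$ and $250$}.

Writing $\Gamma=M^3/H^2$, the three scales of the model are
\begin{gather*}
V_0^{1/4}\sim10^{16}\ {\rm GeV},\qquad \phi_0^{-1}\sim2\times10^{13}\ {\rm GeV},\\
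M\simeq(4\text{--}10)\times10^{11}\ {\rm GeV}.
\end{gather*}
At horizon crossing $Q=\Gamma/3H<7\times10^{-4}$, which justifies neglecting the friction in Table~\ref{tab}. The radiation density at that time is $Q\epsilon V/2$. If it thermalizes with the Standard Model degrees of freedom, the noise correction $2\pi QT/H$ to the scalar spectrum \cite{LR} is below $2\%$. As usual, I take the tachyon fluctuations to start in their vacuum, and assume that the slow-roll attractor leaves only the adiabatic mode on large scales.

Freeze-out is complete by $t_f$, when the temperature is still above $10^{13}$~GeV. There is no kination, since $\epsilon\le2$ at all times. By (\ref{frozen}), (\ref{const}) and (\ref{late}), $\rho_\phi$ changes by less than one part in $10^{32}$ between $T=1$~MeV and today. By (\ref{logs}), the energy given to the fluid in that period is no larger than this change. From nucleosynthesis onward the background is therefore indistinguishable from that of $\Lambda$CDM.

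\section{Summary}

For a tachyon with a log-concave potential, a friction that acts only during reheating cannot produce the present acceleration. The rate has to grow, by at least the amount (\ref{nogo}). For rates growing as $H^{-2}$ or faster I have proved that one coupling both reheats the universe and freezes the field, leaving the exponentially small density (\ref{main}). With the geometric tachyon, three high-energy parameters reproduce the amplitude and tilt of the primordial spectrum and the dark energy density.

Results 1--3 are exact statements about the classical homogeneous equations, while the spectra rest on the usual slow-roll approximation. As in Ref.~\cite{Car}, the coupling is phenomenological. I have not derived it from a microscopic theory or included its noise after inflation. Its present rate is far above the Planck scale, which (\ref{nogo}) shows to be unavoidable for these potentials after high-scale inflation. The Born--Infeld action is used far down the potential, beyond the regime where its string derivation is controlled, and the vacuum energy is assumed to vanish at $V=0$. The constant $B$ is fitted, so the model accounts for the size of the hierarchy but not for the coincidence of the present densities. Finally, it predicts $w_\phi=-1$ today to any attainable precision, and a confirmed evolution of dark energy would rule it out.

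\begin{thebibliography}{99}
\bibitem{PV} P.~J.~E.~Peebles and A.~Vilenkin, Phys. Rev. D {\bf 59}, 063505 (1999).
\bibitem{alpha} K.~Dimopoulos and C.~Owen, JCAP 06 (2017) 027; Y.~Akrami, R.~Kallosh, A.~Linde and V.~Vardanyan, JCAP 06 (2018) 041; R.~Kallosh, A.~Linde, M.~Shmakova and Y.~Yamada, arXiv:2608.19781.
\bibitem{Sen} A.~Sen, JHEP 04 (2002) 048; Mod. Phys. Lett. A {\bf 17}, 1797 (2002).
\bibitem{KL} L.~Kofman and A.~Linde, hep-th/0205121; G.~Shiu and I.~Wasserman, Phys. Lett. B {\bf 541}, 6 (2002).
\bibitem{CGST} E.~J.~Copeland, M.~R.~Garousi, M.~Sami and S.~Tsujikawa, hep-th/0411192.
\bibitem{Car} V.~H.~C\'ardenas, gr-qc/0603013.
\bibitem{HCC} R.~Herrera, S.~del Campo and C.~Campuzano, JCAP 10 (2006) 009.
\bibitem{JCS} R.~K.~Jain, P.~Chingangbam and L.~Sriramkumar, arXiv:0902.1067.
\bibitem{PST} S.~Panda, M.~Sami and S.~Tsujikawa, hep-th/0510112.
\bibitem{GNW} B.~Gumjudpai, T.~Naskar and J.~Ward, hep-ph/0603210.
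\bibitem{warm} K.~Dimopoulos and L.~Donaldson-Wood, arXiv:1906.09648; J.~G.~Rosa and L.~B.~Ventura, arXiv:1906.11835.
\bibitem{wde} G.~Dall'Agata, S.~Gonz\'alez-Mart\'in, A.~Papageorgiou and M.~Peloso, arXiv:1912.09950. See also K.~Cheon, S.~K.~Kang and J.~Lee, arXiv:2607.03070.
\bibitem{LR} G.~B.~F.~Lima and R.~O.~Ramos, arXiv:1910.05185.
\bibitem{Das} S.~Das, S.~Hussain, D.~Nandi, R.~O.~Ramos and R.~Silva, arXiv:2306.09369.
\bibitem{MR} S.~Mukohyama and L.~Randall, Phys. Rev. Lett. {\bf 92}, 211302 (2004).
\bibitem{Kut} D.~Kutasov, hep-th/0405058.
\bibitem{FT} M.~Fairbairn and M.~H.~G.~Tytgat, Phys. Lett. B {\bf 546}, 1 (2002).
\bibitem{SV} D.~A.~Steer and F.~Vernizzi, Phys. Rev. D {\bf 70}, 043527 (2004).
\bibitem{PSTW} H.~Yavartanoo, hep-th/0407079; for the dual D5-brane background, S.~Panda, M.~Sami, S.~Tsujikawa and J.~Ward, hep-th/0601037.
\bibitem{Bal} L.~Balkenhol {\it et al.}, arXiv:2512.10613.
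\bibitem{SB} P.~Salamon and R.~S.~Berry, Phys. Rev. Lett. {\bf 51}, 1127 (1983).
\end{thebibliography}

\end{document}
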